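\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Gq}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\fr}[2]{\langle #1\rangle_{#2}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf $t$-Designs over Finite Fields of Nearly Minimum Size\\
Exist for Almost All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A $t$-$(n,k,\lambda)$ design over $\F_q$ is a family of $k$-dimensional
subspaces of $\F_q^n$, possibly with repetitions, that covers every
$t$-dimensional subspace exactly $\lambda$ times. The least possible
number of blocks is known when $k$ is fixed and $n$ is large. We study
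this number when $k$ is allowed to grow with $n$. For all $q$ and all
$t\le k\le n$, we construct an explicit $t$-design with at most
$q^{\,tn-\gcd(k,n)+14t^2}$ blocks. For fixed $q$ and $t$, this meets the
divisibility bound up to a constant factor for all but an arbitrarily
small fraction of the pairs $(k,n)$. It also does so along every ray
$k/n=r/m$ with reduced denominator $m\ge t$, where the smallest
$t$-design turns out to have $\Theta\bigl(q^{(t-1/m)n}\bigr)$ blocks.
\end{abstract}

\section{Introduction}

Let $\F_q^n$ be the $n$-dimensional vector space over the field with $q$
elements. A \emph{$t$-$(n,k,\lambda)$ design over $\F_q$} is a multiset
of $k$-subspaces of $\F_q^n$, the \emph{blocks}, that covers every
$t$-subspace exactly $\lambda\ge 1$ times. It is \emph{simple} if no
block occurs twice. If the design has $N$ blocks, counted with
multiplicity, then every $i$-subspace with $i\le t$ lies in
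$N\Gq{k}{i}/\Gq{n}{i}$ of them. These numbers must be integers. We write
$N^*_q(t,k,n)$ for the least positive integer $N$ that satisfies these
\emph{divisibility conditions}, and $N_q(t,k,n)$ for the least number of
blocks in an actual design. The basic existence question of the subject
is how close $N_q$ comes to $N^*_q$.

Designs over finite fields go back to Cameron~\cite{Cameron} and
Delsarte~\cite{Del76}, and Thomas~\cite{Thomas} gave the first
nontrivial simple examples with $t=2$; see~\cite{BKW} for a survey.
Ray-Chaudhuri and Singhi~\cite{RCS} showed that the divisibility
conditions suffice once $\lambda$ is large in terms of all the other
parameters. Fazeli, Lovett, and Vardy~\cite{FLV} used the probabilistic
method of Kuperberg, Lovett, and Peled~\cite{KLP} to obtain simple
designs with at most $q^{12(t+1)n}$ blocks, for $k>12(t+1)$ and
$n\ge ckt$. They asked for an efficient construction. After the
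discovery of $2$-$(13,3,1)$ designs over $\F_2$ in~\cite{BEOVW},
Keevash, Sah, and Sawhney~\cite{KSS} proved that the divisibility
conditions suffice for simple designs when $q,k,\lambda$ are fixed and
$n$ is large. In particular, $N_q=N^*_q$ when $n$ is large in terms of
$q$ and~$k$.

For a typical pair $(k,n)$, however, $k$ is comparable to $n$. The
theorem of~\cite{KSS} does not apply to such pairs, and that
of~\cite{FLV} needs $k/n$ to be small. Our main result holds for all
parameters.

\begin{theorem}
\label{thm:main}
Let $q$ be a prime power, let $1\le t\le k\le n$, and let $d=\gcd(k,n)$.
There is a $t$-$(n,k,\lambda)$ design over $\F_q$ with at most
$$
q^{\,tn-d+14t^2}
$$
blocks. If $n\equiv 0,1,\ldots,t-1 \pmod k$, the same holds with $d=k$.
These designs can be constructed by a deterministic algorithm in time
$q^{O(tn)}$.
\end{theorem}

For most parameters this bound cannot be improved by more than a
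constant factor, and the greatest common divisor belongs in the answer.

\begin{corollary}
\label{cor:main}
Fix $t$, and let $N$ stand for either $N_q(t,k,n)$ or $N^*_q(t,k,n)$.
\begin{itemize}
\item[\rm (a)] For every $\varepsilon>0$ there is a constant
$c=c(t,\varepsilon)$ such that, for every $M$, all but at most
$\varepsilon M^2$ of the pairs $t\le k\le n\le M$ satisfy
$|\log_q N-tn|\le c$.
\item[\rm (b)] If $k/n=r/m<1$ in lowest terms and $m\ge t$, then
$\bigl|\log_q N-(t-\frac1m)n\bigr|\le 15mt^3$.
\item[\rm (c)] If $n\to\infty$ and $k/n$ tends to an irrational number,
then $\log_q N=(t+o(1))n$.
\end{itemize}
\end{corollary}

Thus $N_q/N_q^*$ is bounded independently of $n$ in cases (a) and (b).
For $t=2$, part (b) covers every rational ratio $k/n<1$. The designs in
part (b) have exponentially fewer blocks than there are $t$-subspaces.
This puts them beyond the reach of the theorem of~\cite{KLP}, which
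requires more blocks than constraints.

When $k$ divides $n$, a design of the same order can be written down in
closed form. For $1\le h\le t$, consider the polynomials
$$
g(x)=a_0x+a_1x^q+\cdots+a_{h-1}x^{q^{h-1}},\qquad a_i\in\F_{q^n},
$$
that are injective on the subfield $\F_{q^k}$. Choose one from each
class $\{g(cx):c\in\F_{q^k}^*\}$, and let $\cB_h$ be the multiset of
their images $g(\F_{q^k})$.

\begin{theorem}
\label{thm:closed}
If $k>t$ and $k$ divides $n$, then
$\sum_{j=0}^{t-1} q^{tj}\Gq{k-t+j-1}{j}\cB_{t-j}$ is a
$t$-$(n,k,\lambda)$ design over $\F_q$ with
$\lambda=(q^k-q)(q^k-q^2)\cdots(q^k-q^{t-1})$.
\end{theorem}

These results fall short of a full solution of the existence problem in
two ways. First, our designs have repeated blocks, so the question
of~\cite{FLV}, which concerns simple designs, is not answered as posed.
(They are not multiples of the trivial design: for $5t\le k\le n-5t$
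they have fewer blocks than there are $k$-subspaces.) Second, we lose a
constant factor, and we may lose more when $\gcd(k-i,n-j)$ is large for
some $0\le i,j<t$ other than $i=j=0$. We leave the following problem
open:
\begin{equation}
\text{\it Is $N_q(t,k,n)/N^*_q(t,k,n)$ bounded in terms of $q$ and $t$
alone?}
\tag{$\star$}
\end{equation}

Section~\ref{sec:prelim} fixes notation and proves the lower bound.
Section~\ref{sec:proj} presents our main tool, which reduces the
construction of a design with a hole of codimension $k$ to a problem in
dimension $k+t-1$. In Section~\ref{sec:main} we solve that problem, and
then fill the hole by running Euclid's algorithm on $k$ and $n-k$. Two
technical lemmas are proved in Section~\ref{sec:tech}.

\section{Preliminaries}
\label{sec:prelim}

The number of linearly independent $i$-tuples in $\F_q^n$ is
$\fr{n}{i}=\prod_{c=0}^{i-1}(q^n-q^c)$, and the number of $i$-subspaces
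is $\Gq{n}{i}=\fr{n}{i}/\fr{i}{i}$. Both vanish for $i>n$. Note that
\begin{equation}
\label{eq:rec}
\fr{n+1}{i+1}=q^i(q^{n+1}-1)\,\fr{n}{i}.
\end{equation}
We use the crude bound $\Gq{n}{i}\le q^{ni}$, and the fact that a space
of dimension at most $t$ has at most $q^{t^2}$ subspaces. We also use
the two forms of the $q$-binomial theorem, valid for $n\ge1$:
\begin{equation}
\label{eq:qbin}
\prod_{c=0}^{n-1}(1+q^c\xi)=\sum_{i\ge0} q^{\binom i2}\Gq{n}{i}\xi^i,
\qquad
\prod_{c=0}^{n-1}\frac1{1+q^c\xi}=\sum_{i\ge0}(-1)^i\Gq{n+i-1}{i}\xi^i.
\end{equation}

A \emph{frame} is an ordered $t$-tuple of linearly independent vectors.
Linear maps act on tuples coordinatewise. A \emph{weighting} of a space
is a rational function $x$ on its $k$-subspaces, so a multiset is a
weighting with nonnegative integer values. The \emph{shadow} of $x$ is
the function on frames
$$
\partial x(y)=\sum_{K\ni y_1,\ldots,y_t}x(K).
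$$
A design is a multiset whose shadow is a constant $\lambda\ge1$.
Counting frames shows that its number of blocks $N$ satisfies
\begin{equation}
\label{eq:count}
N\fr{k}{t}=\lambda\fr{n}{t}.
\end{equation}

\begin{lemma}
\label{lem:lower}
Let $G=\sum_{0\le i,j<t}\gcd(k-i,n-j)$. Then
$N^*_q(t,k,n)\ge q^{\,tn-G-t^2}$.
\end{lemma}

\begin{proof}
Put $A=\prod_{j<t}(q^{n-j}-1)$ and $B=\prod_{i<t}(q^{k-i}-1)$. The
divisibility condition for $t$-subspaces says that $A$ divides $NB$, so
$N\ge A/\gcd(A,B)$. We have $A\ge q^{tn-t^2}$. Since
$\gcd(q^a-1,q^b-1)=q^{\gcd(a,b)}-1$, we also have $\gcd(A,B)\le q^G$.
\end{proof}

The next lemma is due to Suzuki~\cite{Suzuki}. We give a proof to make
clear that repeated blocks do no harm.

\begin{lemma}
\label{lem:dual}
Let $t\le k\le n-t$. The annihilators of the blocks of a $t$-design of
$k$-subspaces of $\F_q^n$ form a $t$-design of $(n-k)$-subspaces of the
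dual space.
\end{lemma}

\begin{proof}
We must show that all subspaces $J$ of codimension $t$ contain equally
many blocks. For a block $K$, let $\delta(K)=k-\dim(K\cap J)$, which
lies in $\{0,\ldots,t\}$. For $i\le t$, every $i$-subspace lies in the
same number $\lambda_i$ of blocks. Counting independent $i$-tuples in
$J$ gives $\sum_K\fr{k-\delta(K)}{i}=\lambda_i\fr{n-t}{i}$, which does
not depend on $J$. Now $\fr{k-\delta}{i}$ is a polynomial of degree $i$
in $q^{-\delta}$. Hence the indicator of $\delta=0$ on $\{0,\ldots,t\}$
is a linear combination of these $t+1$ functions, and its sum over the
blocks does not depend on $J$ either.
\end{proof}

Finally, we recall some facts about linearized polynomials~\cite{Ore}.
Let $L$ be a finite extension of $\F_q$, and let $P_h(L)$ be the set of
polynomials $\sum_{i<h}a_ix^{q^i}$ with $a_i\in L$. They define
$\F_q$-linear maps on $L$. A nonzero member of $P_t(L)$ has at most
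$q^{t-1}$ roots, so evaluation at a frame is an injective map from
$P_t(L)$ to $L^t$. The two sets have the same size, which gives the
following.

\begin{lemma}
\label{lem:interp}
For every frame $y$ of $L$ and every $v\in L^t$, there is exactly one
$g\in P_t(L)$ with $g(y)=v$.
\end{lemma}

For a $j$-subspace $U\subset L$, the polynomial
$p_U(x)=\prod_{u\in U}(x-u)$ is linearized. A polynomial $g\in P_h(L)$
vanishes on $U$ if and only if $g=g'\circ p_U$ for some
$g'\in P_{h-j}(L)$, and $g'$ is then unique. Here $P_h(L)=\{0\}$ for
$h\le0$.

\section{The projection theorem}
\label{sec:proj}

The set $P_t(L)$ is the maximum rank distance code of
Delsarte~\cite{Del78} and Gabidulin~\cite{Gab}. It is well known that
the graphs of the codewords of such a code cover, exactly once, all the
$t$-subspaces that meet a fixed subspace $W$ trivially~\cite{SKK,ES}.
Images of codewords are also used in the template of~\cite{KSS}. We
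combine graphs with images, so as to cover the $t$-subspaces that do
meet $W$. The difficulty is that some of the resulting maps are not
injective, and produce subspaces of too small a dimension. These have to
be replaced by genuine blocks.

From now on $s=t-1$. Let $Y=Z\oplus E$, where $\dim Z=k$ and $\dim E=s$,
and let $\pi:Y\to Z$ be the projection with kernel $E$. For a subspace
$F\subset E$, the induced map $Y/F\to Z$ is also denoted by $\pi$. Given
a function $f$ on the frames of $Y$, we define a function $f^F$ on the
frames of $Y/F$ by
$$
f^F(\bar y)=\sum_{y\,\mapsto\,\bar y}f(y).
$$
The sum is over all $q^{t\dim F}$ lifts of $\bar y$, each of which is a
frame. Given a function $f$ on the frames of $Y$ or of $Y/F$, its
\emph{fiber sum} at $z\in Z^t$ is the sum of $f(y)$ over all frames $y$
with $\pi(y)=z$.

We seek a multiset $x$ of $k$-subspaces of $Y$ with two properties.
\begin{itemize}
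\item[\bf 1.] {\bf Balance.} The fiber sum of $\partial x$ has the same
value $\mu$ at every nonzero $z\in Z^t$.
\item[\bf 2.] {\bf Repairability.} For every nonzero subspace
$F\subset E$, there is a multiset $x_F$ of $k$-subspaces of $Y/F$ with
$\partial x_F=(\partial x)^F$.
\end{itemize}

\begin{theorem}
\label{thm:proj}
Suppose that such a multiset exists. Let $V=Z\oplus W$, where
$\dim W\ge k$. Then there is a multiset of $k$-subspaces of $V$ that
covers every $t$-subspace not contained in $W$ exactly $q^{ts}\mu$
times, and covers no $t$-subspace of $W$.
\end{theorem}

\begin{proof}
Let $L$ be the extension of $\F_q$ of degree $\dim W+s$. Identify $Y$
with a subspace of $L$, and fix a linear surjection $\tau:L\to W$. For
$g\in P_t(L)$, define
$$
\varphi_g:Y\to V,\qquad \varphi_g(y)=\pi(y)+\tau(g(y)).
$$
The kernel $F$ of $\varphi_g$ lies in $E$, and $\varphi_g$ embeds $Y/F$
in $V$. Use this embedding to carry $x_F$ to $V$, where $x_F=x$ if
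$F=0$. The sum of these multisets over all $g$ is a multiset of
$k$-subspaces of $V$. By repairability, its shadow at a frame $v$ of $V$
is
$$
\sum_{g\in P_t(L)}\ \sum_{y:\,\varphi_g(y)=v}\partial x(y).
$$
Write $v=z+v'$ with $z\in Z^t$ and $v'\in W^t$. A frame $y$ contributes
only if $\pi(y)=z$. In that case, Lemma~\ref{lem:interp} shows that
exactly $q^{ts}$ polynomials $g$ satisfy $\tau(g(y))=v'$. So the shadow
at $v$ is $q^{ts}$ times the fiber sum of $\partial x$ at $z$. This is
$q^{ts}\mu$ if $z\ne0$. It is zero if $z=0$, since $E$ contains no
frame.
\end{proof}

\section{Proof of the main results}
\label{sec:main}

Let $\ell=k-t$. We will apply Theorem~\ref{thm:proj} with
\begin{equation}
\label{eq:mu}
\mu=D\,q^{10t^2}\fr{k-1}{s},
\qquad\text{where}\qquad
D=q^{t^2}\prod_{c=1}^{t}(q^c-1)\le q^{2t^2}.
\end{equation}
The plan is to find a symmetric rational solution whose repairs are
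strictly positive, and then to round it so gently that they stay
nonnegative. Letting a large positive solution absorb signed corrections
is a classical idea~\cite{Wilson,RCS}. The point here is that the
required factor does not depend on $k$.

We first compute fiber sums. Let $F\subset E$ have dimension $j\ge0$,
and put $\gamma=s-j$. The \emph{type} of a subspace of $Y/F$ is the
dimension of its intersection with $E/F$. If a $k$-subspace $K$ has type
$e$, then $\pi(K)$ has codimension $e$ in $Z$. Call a weighting of $Y/F$
\emph{level}, with \emph{totals} $u_0,\ldots,u_\gamma$, if for every
subspace $H\subset Z$ of codimension $e\le\gamma$, the $k$-subspaces
with $\pi(K)=H$ have total weight $u_e$.

\begin{lemma}
\label{lem:fiber}
Let $z\in Z^t$ have rank $t-a$, where $0\le a\le\gamma$. The shadow of a
level weighting of $Y/F$ has fiber sum at $z$ equal to
$$
\fr{\ell+a}{a}\sum_{e=a}^{\gamma}q^{e(t-a)}\Gq{\ell}{e-a}u_e .
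$$
\end{lemma}

\begin{proof}
A shadow depends only on the span of a frame. After acting by
$\mathrm{GL}(t,q)$, we may therefore assume that
$z=(z_1,\ldots,z_{t-a},0,\ldots,0)$. There are $\Gq{\ell+a}{e}$
subspaces $H$ of codimension $e$ that contain $z$. If $\pi(K)=H$, then
$K$ contains $q^{e(t-a)}\fr{e}{a}$ frames above $z$: the first $t-a$
vectors are arbitrary lifts, and the last $a$ are independent vectors in
the kernel of $\pi$ on $K$. This number is zero for $e<a$. For $e\ge a$
we use $\Gq{\ell+a}{e}\fr{e}{a}=\fr{\ell+a}{a}\Gq{\ell}{e-a}$.
\end{proof}

For each $j=0,1,\ldots,s$ we will meet the triangular system
\begin{equation}
\label{eq:system}
\fr{\ell+a}{a}\sum_{e=a}^{s-j}q^{e(t-a)}\Gq{\ell}{e-a}u_e
\ =\ \mu\prod_{c=0}^{a-1}\frac{q^s-q^{c+j}}{q^s-q^c}
\qquad\text{for } a=0,1,\ldots,s-j.
\end{equation}
Its diagonal entries are nonzero, so it has a unique solution. The
following lemma is proved in Section~\ref{sec:tech}.

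\begin{lemma}
\label{lem:system}
If $j=0$, then each $u_e$ in the solution of \eqref{eq:system} is a
nonnegative integer multiple of $D$. If $j\ge1$, then
$u_e\ge\mu\,q^{-ke-t^2-2t}$ for all $e$.
\end{lemma}

\subsection{A multiset for the projection theorem}

Call a subspace $X\subset Y$ a \emph{cover} if $X+E=Y$. Let $\sigma_X$
be the indicator of the set of $k$-subspaces $K$ with
$X\cap E\subset K\subset X$. If $X$ has type $e$, then $\pi$ maps these
subspaces bijectively onto the subspaces of codimension $e$ in $Z$. So
$\sigma_X$ is level, with total $1$ for type $e$ and total $0$ for the
other types.

Let $u_0,\ldots,u_s$ solve \eqref{eq:system} for $j=0$. Share $u_e$
equally among the covers of type $e$, and let $\bar\omega(X)$ be the
share of $X$. By Lemma~\ref{lem:system}, we can round these shares up or
down to nonnegative integer multiples $\omega(X)$ of $D$, in such a way
that
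\begin{equation}
\label{eq:round}
\sum_{X\text{ of type }e}\omega(X)=u_e
\qquad\text{and}\qquad
|\omega(X)-\bar\omega(X)|\le D.
\end{equation}
Define
$$
x=\sum_X\omega(X)\,\sigma_X,
\qquad
\bar x=\sum_X\bar\omega(X)\,\sigma_X .
$$
Then $x$ is a multiset. We check that it has the two required
properties.

\paragraph{Balance.}
Both $x$ and $\bar x$ are level with totals $u_0,\ldots,u_s$. A nonzero
$z\in Z^t$ has rank $t-a$ with $0\le a\le s$. By Lemma~\ref{lem:fiber}
and \eqref{eq:system}, the fiber sums of $\partial x$ and
$\partial\bar x$ at $z$ both equal $\mu$.

\paragraph{Repairability.}
Fix $F\subset E$ of dimension $j\ge1$, and put $\gamma=s-j$. We first
repair each $\sigma_X$ separately, allowing negative weights. As in the
local decodability argument of~\cite{FLV}, the weights depend only on an
intersection dimension. The proof of the next lemma is also given in
Section~\ref{sec:tech}.

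\begin{lemma}
\label{lem:repair}
Let $\alpha,i\ge0$ with $\alpha+i\le s$. Let $U$ be a space of dimension
$k+\alpha$, and let $A\subset U$ have dimension $\alpha$. There is a
weighting $\beta$ of $U$ such that, for every frame $y$ of $U$, the
number of $(k-i)$-subspaces of $U$ containing both $A$ and $y$ equals
$\Gq{\ell}{i}\partial\beta(y)$. Moreover, $\beta(K)$ is given by a
formula in $\alpha$, $i$ and $\dim(K\cap A)$, the number $D\beta(K)$ is
an integer, and $|\beta(K)|\le q^{t^2}$.
\end{lemma}

Let $X$ be a cover of type $e$. Put $i=\dim(X\cap F)$ and $\alpha=e-i$.
Let $U$ and $A$ be the images of $X$ and $X\cap E$ in $Y/F$; their
dimensions are $k+\alpha$ and $\alpha$. Every subspace counted by
$\sigma_X$ contains $X\cap F$. Hence these subspaces map bijectively
onto the $(k-i)$-subspaces of $U$ that contain $A$, and a frame in the
image of such a subspace has $q^{ti}$ lifts in it. Define
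$$
\rho_X=q^{ti}\Gq{\ell}{i}\beta,
$$
extended by zero to the $k$-subspaces of $Y/F$ not contained in $U$.
Lemma~\ref{lem:repair} gives $\partial\rho_X=(\partial\sigma_X)^F$. Now
let
$$
x_F=\sum_X\omega(X)\,\rho_X,
\qquad
\bar x_F=\sum_X\bar\omega(X)\,\rho_X .
$$
Then $\partial x_F=(\partial x)^F$ and
$\partial\bar x_F=(\partial\bar x)^F$. The values of $x_F$ are integers,
because $D$ divides each $\omega(X)$. It remains to show that they are
nonnegative. This follows from the two estimates
\begin{equation}
\label{eq:two}
\bar x_F(K)\ \ge\ D\,q^{kj+4t^2}
\qquad\text{and}\qquad
|x_F(K)-\bar x_F(K)|\ \le\ D\,q^{kj+4t^2},
\end{equation}
which we now prove for every $k$-subspace $K$ of $Y/F$.

\paragraph{The symmetric solution.}
The invertible linear maps of $Y$ that preserve $E$ and $F$ permute the
covers of each type, and they commute with the assignment
$X\mapsto\rho_X$. They induce the full stabilizer of $E/F$ in
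$\mathrm{GL}(Y/F)$. So $\bar x_F(K)$ depends only on the type of $K$. In
particular $\bar x_F$ is level, say with totals $u'_0,\ldots,u'_\gamma$.

We find these totals from the fiber sums. Since $\bar x$ is invariant
under the stabilizer of $E$, its shadow takes a single value $f_a$ on
the frames $y$ for which $\pi(y)$ has rank $t-a$. Let $z\in Z^t$ have
rank $t-a$, with $a\le\gamma$. There are $q^{s(t-a)}\fr{s}{a}$ frames of
$Y$ above $z$, so balance gives $f_a\,q^{s(t-a)}\fr{s}{a}=\mu$. There
are $q^{\gamma(t-a)}\fr{\gamma}{a}$ frames of $Y/F$ above $z$, and
$(\partial\bar x)^F$ equals $q^{tj}f_a$ on each of them. Thus the fiber
sum of $\partial\bar x_F$ at $z$ is
$$
q^{tj}f_a\,q^{\gamma(t-a)}\fr{\gamma}{a}
\ =\ \mu\,\frac{q^{ja}\fr{\gamma}{a}}{\fr{s}{a}}
\ =\ \mu\prod_{c=0}^{a-1}\frac{q^s-q^{c+j}}{q^s-q^c}.
$$
By Lemma~\ref{lem:fiber}, the totals $u'_e$ solve \eqref{eq:system} for
this value of $j$.

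The number of $k$-subspaces of $Y/F$ with a given image of codimension
$e$ in $Z$ is
$\Gq{\gamma}{e}q^{(k-e)(\gamma-e)}\le q^{t^2+k(\gamma-e)}$, and they
share $u'_e$ equally. Lemma~\ref{lem:system} therefore gives
$\bar x_F(K)\ge\mu\,q^{-k\gamma-2t^2-2t}$. Each factor of $\fr{k-1}{s}$
is at least $q^{k-2}$, so $\mu\ge Dq^{10t^2+ks-2t}$. Hence
$$
\bar x_F(K)\ \ge\ D\,q^{kj+8t^2-4t}\ \ge\ D\,q^{kj+4t^2}.
$$

\paragraph{The rounding error.}
By \eqref{eq:round}, it suffices to show that
$\sum_X|\rho_X(K)|\le q^{kj+4t^2}$. We group the covers $X$ with
$\rho_X(K)\ne0$ according to $E'=X\cap E$ and the image $U$ of $X$ in
$Y/F$. There are at most $q^{t^2}$ choices for $E'$. There are also at
most $q^{t^2}$ choices for $U$, because $U$ contains $K$, which has
codimension $\gamma<t$ in $Y/F$.

Fix $E'$ and $U$. They determine $i=\dim(E'\cap F)$ and $X+F$. The
$k$-dimensional space $X/E'$ is a complement of the $(j-i)$-dimensional
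space $(E'+F)/E'$ in $(X+F)/E'$. So there are at most $q^{k(j-i)}$
choices for $X$. Each of them satisfies
$|\rho_X(K)|\le q^{ti}\,q^{\ell i}\,q^{t^2}\le q^{ki+2t^2}$. Every group
thus contributes at most $q^{kj+2t^2}$, and there are at most $q^{2t^2}$
groups. This proves \eqref{eq:two}, and with it repairability.

\subsection{Assembling the design}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=Dq^{11t^2}$. We show by induction on $n$ that, for all
$t\le k\le n$ and with $d=\gcd(k,n)$, there is a design with
\begin{equation}
\label{eq:final}
\lambda=\frac{C\fr{k}{t}}{q^d-1},
\qquad\text{or equivalently, by \eqref{eq:count},}\qquad
N=\frac{C\fr{n}{t}}{q^d-1}.
\end{equation}
Since $d$ divides $k$, equation \eqref{eq:rec} shows that $\lambda$ is
an integer multiple of $C\fr{k-1}{s}$, and hence of $q^{ts}\mu$. Put
$w=n-k$. There are three cases.

\emph{Case 1: $w<t$.} The set of all $k$-subspaces is a design of index
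$\Gq{\ell+w}{w}$. This index divides $\fr{\ell+w}{w}$, which divides
$\fr{\ell+s}{s}=\fr{k-1}{s}$ by \eqref{eq:rec}. So a multiple of this
design has index $\lambda$.

\emph{Case 2: $w\ge k$.} Write $\F_q^n=Z\oplus W$ with $\dim W=w$. A
multiple of the multiset given by Theorem~\ref{thm:proj} covers every
$t$-subspace not contained in $W$ exactly $\lambda$ times, and covers no
$t$-subspace of $W$. Since $\gcd(k,w)=d$, the induction hypothesis gives
a $t$-$(w,k,\lambda)$ design on $W$ with the same $\lambda$. The sum of
the two multisets is the required design.

\emph{Case 3: $t\le w<k$.} We have $\gcd(w,n)=d$ and $n-w>w$. Case 2,
applied with block dimension $w$, gives a design of $w$-subspaces with
$C\fr{n}{t}/(q^d-1)$ blocks. By Lemma~\ref{lem:dual}, their annihilators
form a design of $k$-subspaces with the same number of blocks.

This proves \eqref{eq:final}. Since $C\le q^{13t^2}$, we get
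$N\le q^{\,tn-d+14t^2}$. If $n\equiv0,1,\ldots,t-1\pmod k$, the
recursion uses only Cases 1 and 2. These require nothing of $d$ except
that it divides $k$ and stays the same throughout, so we may take $d=k$.

The recursion has $O(n)$ steps. In each of them, the covers, the
$k$-subspaces of the spaces $Y/F$, and the polynomials $g$ number
$q^{O(tn)}$ in all. They can be listed, and all the weights can be
computed from their defining formulas, in time $q^{O(tn)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:main} and Lemma~\ref{lem:lower} give
$$
tn-G-t^2\ \le\ \log_qN^*_q(t,k,n)\ \le\ \log_qN_q(t,k,n)\ \le\
tn-\gcd(k,n)+14t^2,
$$
so it remains to bound $G$.

(a) At most $\sum_{\delta>h}(M/\delta)^2\le M^2/h$ pairs of positive
integers up to $M$ have a common divisor greater than $h$. Take
$h=\lceil t^2/\varepsilon\rceil$. Then $G\le t^2h$ for all but at most
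$\varepsilon M^2$ pairs $(k,n)$.

(b) Here $\gcd(k,n)=n/m$. The number $\gcd(k-i,n-j)$ divides
$m(k-i)-r(n-j)=rj-mi$. If $rj=mi$, then $m$ divides $j$, and $j<t\le m$
forces $i=j=0$. So every other term of $G$ is less than $mt$, and
$G\le n/m+mt^3$.

(c) If $\gcd(k-i,n-j)\ge\varepsilon n$, then $(k-i)/(n-j)$ has reduced
denominator at most $1/\varepsilon$. Such fractions cannot converge to
an irrational number. Hence $G=o(n)$.
\end{proof}

\subsection{The closed form}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $K=\F_{q^k}$ and $L=\F_{q^n}$, and fix a frame $v$ of $L$. For
$h\le t$, let $A_h$ be the number of pairs $(g,y)$ such that
$g\in P_h(L)$, $y$ is a frame of $K$, and $g(y)=v$. Let $I_h$ be the
number of these pairs in which $g$ is injective on $K$. Then $A_h=0$ for
$h\le0$, and $A_t=\fr{k}{t}$ by Lemma~\ref{lem:interp}. Each class
$\{g(cx)\}$ of injective polynomials has $q^k-1$ members, all with the
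same image. So $v$ lies in exactly $I_h/(q^k-1)$ members of $\cB_h$.

For a $j$-subspace $U\subset K$, the image $H=p_U(K)$ is a subspace of
codimension $j$ in $K$. Comparing roots and degrees gives
$p_H\circ p_U=x^{q^k}-x$. A composition of nonzero linearized
polynomials is nonzero, so $H$ determines $p_U$. By counting,
$U\mapsto H$ is a bijection onto the subspaces of codimension $j$.

We now count the triples $(U,g,y)$ in which $\dim U=j$, the pair $(g,y)$
is counted by $A_h$, and $g$ vanishes on $U$. Write $g=g'\circ p_U$ and
$y'=p_U(y)$. There are $A_{h-j}$ choices for $(g',y')$, then
$\Gq{\ell}{j}$ choices for a subspace $H$ containing $y'$, and then
$q^{tj}$ choices for $y$. By \eqref{eq:qbin} with $\xi=-1$, the sum of
$(-1)^{\dim U}q^{\binom{\dim U}2}$ over the subspaces $U$ of
$K\cap\ker g$ is $1$ if $g$ is injective on $K$, and $0$ otherwise.
Therefore
$$
I_h=\sum_{j\ge0}(-1)^jq^{\binom j2}\Gq{\ell}{j}q^{tj}A_{h-j}.
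$$
The two series in \eqref{eq:qbin} are reciprocal, so this relation
inverts to
$$
\fr{k}{t}=A_t=\sum_{j=0}^{t-1}q^{tj}\Gq{\ell+j-1}{j}I_{t-j}.
$$
Dividing by $q^k-1$ shows that $v$ lies in exactly
$\fr{k}{t}/(q^k-1)=\lambda$ blocks.
\end{proof}

\section{Proof of the technical lemmas}
\label{sec:tech}

\subsection{Proof of Lemma~\ref{lem:system}}

Put $\gamma=s-j$, and let
$$
\theta_a=\frac{q^s-q^{a+j}}{q^s-q^a}\quad(0\le a<\gamma),
\qquad
R_a=\frac{\mu\,\theta_0\cdots\theta_{a-1}}{\fr{\ell+a}{a}}
\quad(0\le a\le\gamma).
$$
Then $\frac12\le\theta_a\le1$. With $\zeta_e=q^{e(t-e)}u_e$, the system
\eqref{eq:system} becomes
\begin{equation}
\label{eq:zeta}
\zeta_a+\sum_{e=a+1}^{\gamma}q^{e(e-a)}\Gq{\ell}{e-a}\zeta_e=R_a .
\end{equation}
Thus $\zeta_\gamma=R_\gamma>0$. We show by downward induction that
\begin{equation}
\label{eq:pos}
\zeta_a\ \ge\ (1-\theta_a)R_a\ \ge\ 0\qquad\text{for } a<\gamma.
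\end{equation}
For $e>a$ we have
$$
q^e\Gq{\ell}{e-a}\ \le\ \frac{q^{\ell+a+1}-1}{q-1}\Gq{\ell}{e-a-1}.
$$
Indeed, either the left-hand side is zero, or its ratio to
$\Gq{\ell}{e-a-1}$ is $(q^{\ell+a+1}-q^e)/(q^{e-a}-1)$. Since
$\zeta_e\ge0$ for $e>a$, we may compare the sum in \eqref{eq:zeta} term
by term with the equation for $a+1$. Using \eqref{eq:rec}, we find that
this sum is at most
$$
\frac{q^{\ell+a+1}-1}{q-1}\,R_{a+1}
\ =\ \frac{\theta_aR_a}{q^a(q-1)}\ \le\ \theta_aR_a .
$$
This proves \eqref{eq:pos}.

Suppose that $j=0$. Then every $\theta_a$ equals $1$. By \eqref{eq:rec},
$\fr{\ell+a}{a}$ divides $\fr{k-1}{s}$, so every $R_a$ is an integer
multiple of $Dq^{10t^2}$. The system \eqref{eq:zeta} has integer
coefficients and unit diagonal, so the same is true of every $\zeta_e$.
Hence $u_e=q^{-e(t-e)}\zeta_e$ is a nonnegative integer multiple of $D$.

Suppose that $j\ge1$. Then
$1-\theta_a=(q^{a+j}-q^a)/(q^s-q^a)\ge q^{-t}$, and so
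$\zeta_e\ge q^{-t}R_e$ for all $e\le\gamma$. Also
$R_e\ge\mu\,2^{-e}q^{-ke}\ge\mu\,q^{-t-ke}$. Hence
$u_e\ge q^{-t^2}\zeta_e\ge\mu\,q^{-ke-t^2-2t}$. \qed

\subsection{Proof of Lemma~\ref{lem:repair}}

If $i=0$, let $\beta$ be the indicator of the $k$-subspaces that contain
$A$. If $i\ge1$, let
$$
\beta(K)=\sum_{r=0}^{\alpha}\beta_r\Gq{\dim(K\cap A)}{r},
\qquad
\beta_r=(-1)^{\alpha-r}\,q^{\binom r2-\binom\alpha2-i\alpha}\,
\frac{q^i-1}{q^{\alpha+i-r}-1}.
$$
The exponent of $q$ in $\beta_r$ lies between $-t^2$ and $0$, and
$1\le i\le\alpha+i-r\le t$. So $D\beta_r$ is an integer and
$|\beta_r|\le1$. It follows that $|\beta(K)|$ is at most the number of
subspaces of $A$, which is at most $q^{t^2}$.

We claim that every $(k-i)$-subspace $H$ of $U$ satisfies
\begin{equation}
\label{eq:claim}
\sum_{K\supset H}\beta(K)=
\begin{cases}1&\text{if }A\subset H,\\0&\text{otherwise.}\end{cases}
\end{equation}
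Let $h=\dim(H\cap A)$, and pass to annihilators in the dual of $U$. Then
$H^\perp$ has dimension $\alpha+i$, and $K^\perp$ ranges over its
$\alpha$-subspaces. Moreover $\dim(K^\perp\cap A^\perp)=\dim(K\cap A)$
and $\dim(H^\perp\cap A^\perp)=i+h$. Counting the pairs that consist of
$K$ and an $r$-subspace of $K^\perp\cap A^\perp$ gives
$$
\sum_{K\supset H}\Gq{\dim(K\cap A)}{r}
=\Gq{i+h}{r}\Gq{\alpha+i-r}{\alpha-r}.
$$
Since
$\frac{q^i-1}{q^{\alpha+i-r}-1}\Gq{\alpha+i-r}{\alpha-r}
=\Gq{\alpha+i-r-1}{\alpha-r}$,
the left-hand side of \eqref{eq:claim} equals
$$
q^{-\binom\alpha2-i\alpha}\sum_{r=0}^{\alpha}
q^{\binom r2}\Gq{i+h}{r}\cdot(-1)^{\alpha-r}\Gq{\alpha+i-r-1}{\alpha-r}.
$$
By \eqref{eq:qbin}, the sum is the coefficient of $\xi^\alpha$ in
$$
\prod_{c=0}^{i+h-1}(1+q^c\xi)\ \prod_{c=0}^{i-1}\frac1{1+q^c\xi}
\ =\ \prod_{c=i}^{i+h-1}(1+q^c\xi).
$$
This coefficient is $0$ if $h<\alpha$, and it is
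$q^{\binom\alpha2+i\alpha}$ if $h=\alpha$. This proves \eqref{eq:claim}.

Finally, sum \eqref{eq:claim} over all the $(k-i)$-subspaces $H$ that
contain a given frame $y$. The right-hand side counts those that also
contain $A$. On the left-hand side, each $k$-subspace containing $y$
occurs $\Gq{\ell}{i}$ times, so the total is
$\Gq{\ell}{i}\partial\beta(y)$. \qed

\begin{thebibliography}{99}

\bibitem{BEOVW}
M.~Braun, T.~Etzion, P.~R.~J.~\"Osterg{\aa}rd, A.~Vardy, and
A.~Wassermann, Existence of $q$-analogs of Steiner systems,
\emph{Forum Math.\ Pi} {\bf 4} (2016), e7.

\bibitem{BKW}
M.~Braun, M.~Kiermaier, and A.~Wassermann, $q$-Analogs of designs:
subspace designs, in \emph{Network Coding and Subspace Designs},
Springer, 2018, 171--211.

\bibitem{Cameron}
P.~J.~Cameron, Generalisation of Fisher's inequality to fields with more
than one element, in \emph{Combinatorics}, London Math.\ Soc.\ Lecture
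Note Ser.\ {\bf 13}, 1974, 9--13.

\bibitem{Del76}
P.~Delsarte, Association schemes and $t$-designs in regular
semilattices, \emph{J.\ Combin.\ Theory Ser.\ A} {\bf 20} (1976),
230--243.

\bibitem{Del78}
P.~Delsarte, Bilinear forms over a finite field, with applications to
coding theory, \emph{J.\ Combin.\ Theory Ser.\ A} {\bf 25} (1978),
226--241.

\bibitem{ES}
T.~Etzion and N.~Silberstein, Codes and designs related to lifted MRD
codes, \emph{IEEE Trans.\ Inform.\ Theory} {\bf 59} (2013), 1004--1017.

\bibitem{FLV}
A.~Fazeli, S.~Lovett, and A.~Vardy, Nontrivial $t$-designs over finite
fields exist for all $t$, \emph{J.\ Combin.\ Theory Ser.\ A} {\bf 127}
(2014), 149--160.

\bibitem{Gab}
E.~M.~Gabidulin, Theory of codes with maximum rank distance,
\emph{Problems Inform.\ Transmission} {\bf 21} (1985), 1--12.

\bibitem{KSS}
P.~Keevash, A.~Sah, and M.~Sawhney, The existence of subspace designs,
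arXiv:2212.00870.

\bibitem{KLP}
G.~Kuperberg, S.~Lovett, and R.~Peled, Probabilistic existence of
regular combinatorial structures, \emph{Geom.\ Funct.\ Anal.} {\bf 27}
(2017), 919--972.

\bibitem{Ore}
O.~Ore, On a special class of polynomials, \emph{Trans.\ Amer.\ Math.\
Soc.} {\bf 35} (1933), 559--584.

\bibitem{RCS}
D.~K.~Ray-Chaudhuri and N.~M.~Singhi, $q$-Analogues of $t$-designs and
their existence, \emph{Linear Algebra Appl.} {\bf 114/115} (1989),
57--68.

\bibitem{SKK}
D.~Silva, F.~R.~Kschischang, and R.~K\"otter, A rank-metric approach to
error control in random network coding, \emph{IEEE Trans.\ Inform.\
Theory} {\bf 54} (2008), 3951--3967.

\bibitem{Suzuki}
H.~Suzuki, On the inequalities of $t$-designs over a finite field,
\emph{European J.\ Combin.} {\bf 11} (1990), 601--607.

\bibitem{Thomas}
S.~Thomas, Designs over finite fields, \emph{Geom.\ Dedicata} {\bf 24}
(1987), 237--242.

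\bibitem{Wilson}
R.~M.~Wilson, The necessary conditions for $t$-designs are sufficient
for something, \emph{Utilitas Math.} {\bf 4} (1973), 207--215.

\end{thebibliography}

\end{document}
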